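# The complete Koszul complex of symmetric and exterior powers of a category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganter and Kapranov built a Koszul complex from the symmetric and exterior powers of a superlinear category and asserted that it is exact on complexified Grothendieck groups. We show that it is not exact, compute its homology, and construct an exact complex with the same terms. Their two differentials are the first members of two families of functors $D_a,\Delta_a$. In weight $n$, the sums $D=\sum D_a$ and $\Delta=\sum\Delta_a$ satisfy $D^2=\Delta^2=0$ and $D\Delta+\Delta D=n$. This holds integrally, for every additive invariant. For finite-dimensional superalgebras in characteristic zero we determine the integral homology of the new complex, and we show that the constant $n$ is optimal.

## 1. Introduction

Throughout, $\mathbf k$ is algebraically closed of characteristic $\neq2$, $n\ge1$, and $[n]=\{1,\dots,n\}$. The Clifford superalgebra on $j$ generators is $C_j$, and $\Pi$ is the parity shift.

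### 1.1. Previous results

For a superlinear category $\mathcal V$, Ganter and Kapranov [GK] define categories
$$\mathcal L_{p,q}=\widehat\Lambda^p\mathcal V\ \widehat\boxtimes_s\ \widehat{\mathrm{Sym}}{}^q\mathcal V$$
and functors $D_1:\mathcal L_{p,q}\to\mathcal L_{p-1,q+1}$ and $\Delta_1:\mathcal L_{p,q}\to\mathcal L_{p+1,q-1}$. (They write $D,\Delta$.) Their main theorem [GK, Theorem 4.1.2] asserts that
$$0\to\mathcal L_{n,0}\xrightarrow{D_1}\mathcal L_{n-1,1}\xrightarrow{D_1}\cdots\xrightarrow{D_1}\mathcal L_{0,n}\to0\tag{1}$$
and its $\Delta_1$-analogue induce exact complexes on the complexified Grothendieck groups $K^\bullet_{\mathbb C}=K^0_{\mathbb C}\oplus K^1_{\mathbb C}$. It is deduced from the identity $D_1\Delta_1+\Delta_1D_1=n$ of [GK, Proposition 4.3.1].

The closest later results concern the terms of (1) and not its differential.

- Keidar and Ragimov [KR1, KR2] prove numerical Koszul duality. The generating series of the (iterated) dimensions of symmetric and exterior powers are reciprocal, for dualizable objects whose dimensions carry trivial circle actions.
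- Anno, Baranovsky and Logvinenko [ABL], and independently Nordström [N], compute the Hochschild homology of the symmetric powers of a dg category.

I know of no later treatment of the exactness of (1).

**The exactness assertion is false.** Take $\mathcal V=\mathrm{SVect}$ and $n=2$. The terms of (1) are the categories of supermodules over $C_1$, $\mathbf k$ and $\mathbf kS_2$. Their groups $K^\bullet_{\mathbb C}$ have dimensions $(0|1)$, $(1|0)$ and $(2|0)$. So the last map cannot be surjective, whatever the functors are.

The proof in [GK] finds $n$ copies of an object $M$ but overlooks that $S_p\times S_q$ permutes them. They form $\mathbf k^n\otimes M$, where $\mathbf k^n$ is the permutation representation. The example also shows that any correct differential must have components that change $p$ by more than one. We construct these components.

### 1.2. Setting

As in [GK], we consider two cases.

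- **(ab)** $\mathcal V$ is abelian and its completed tensor powers exist. The characteristic is arbitrary, other than $2$.
- **(dg)** $\mathcal V$ is a 2-periodic perfect dg category. Here we assume $n!\ne0$ in $\mathbf k$.

An *additive invariant* $F$ functorially assigns abelian groups to abelian (resp. dg) categories and homomorphisms to isomorphism classes of exact (resp. dg) functors. In case (ab) it must be additive on short exact sequences of exact functors. In case (dg) it must be additive on direct sums of functors and invert Morita equivalences. All algebraic $K$-groups are examples, as are Hochschild and cyclic homology in case (dg); see [Q, T].

Write $\mathcal W_X$ for the category of $X$-modules in a superlinear category $\mathcal W$. Following Atiyah, Bott and Shapiro [ABS], put
$$\bar F(\mathcal W)=\operatorname{coker}\big(F(\mathcal W_{C_1})\to F(\mathcal W)\big),\qquad \bar F^j(\mathcal W)=\bar F(\mathcal W_{C_j}).$$
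These groups are 2-periodic in $j$.

For $F=K_0$, the subgroup divided out contains all classes $[M]+[\Pi M]$ and is generated by classes of objects $M\cong\Pi M$. Thus $\bar F^j$ is the quotient of the group $K^j$ of [GK, (1.7)] by a subgroup killed by $2$. In particular $\bar F^\bullet\otimes\mathbb C=K^\bullet_{\mathbb C}$.

Collect the terms of (1) into the $\mathbb Z/2$-graded group
$$\mathcal K=\mathcal K^0\oplus\mathcal K^1,\qquad \mathcal K^j=\bigoplus_{p+q=n}\bar F^{j+p}(\mathcal L_{p,q}).$$
Let $R(G)$ be the Grothendieck ring of $\mathbf kG$-modules, viewed as a ring of (Brauer) characters. The ring $R(S_n)$ acts on $\mathcal K$ by tensor product. Call $a\in[n]$ *admissible* if $a\neq0$ in $\mathbf k$. For such $a$, let $\pi_a\in R(S_n)$ be the virtual character
$$\pi_a(\sigma)=a\cdot\#\{a\text{-cycles of }\sigma\}.$$

### 1.3. New results

**Theorem A.** *For each admissible $a$ there are explicit functors which, for every additive invariant $F$, induce $R(S_n)$-linear maps*
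$$D_a:\bar F^i(\mathcal L_{p,q})\to\bar F^{i+a-1}(\mathcal L_{p-a,q+a}),\qquad \Delta_a:\bar F^i(\mathcal L_{p,q})\to\bar F^{i+a-1}(\mathcal L_{p+a,q-a}).$$
*For $a=1$ they are those of [GK]. They have the following properties.*

1. *The $D_a$ anticommute and square to zero, as do the $\Delta_a$, and*
$$D_a\Delta_b+\Delta_bD_a=\delta_{ab}\,\pi_a .$$
2. *The odd operators $D=\sum_aD_a$ and $\Delta=\sum_a\Delta_a$ on $\mathcal K$ satisfy*
$$D^2=\Delta^2=0,\qquad D\Delta+\Delta D=n.$$
*Hence the homology of $(\mathcal K,D)$ and of $(\mathcal K,\Delta)$ is killed by $n$, and both complexes are contractible over $\mathbb Z[1/n]$.*
3. *If $n!\neq0$ in $\mathbf k$, these identities lift to functors. There is an isomorphism $D\Delta\oplus\Delta D\cong\mathrm{Id}^{\oplus n}\oplus N$, and each of $N$, $D^2$, $\Delta^2$ has a natural odd involution.*

In particular, $D+\Delta$ is an isomorphism $\mathcal K^0[1/n]\to\mathcal K^1[1/n]$. This gives Koszul reciprocity as an isomorphism of groups, with no finiteness or dualizability hypothesis on $\mathcal V$.

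**Theorem B.** *Let $\mathcal V$ and $F$ be arbitrary.*

1. *The space $\mathcal K_{\mathbb Q}$ has a natural grading for which $D$ has degree $-1$ and $\Delta$ has degree $+1$. It gives an exact sequence*
$$0\to\mathcal K_{(n)}\xrightarrow{D}\cdots\xrightarrow{D}\mathcal K_{(1)}\xrightarrow{D}\mathcal K_{(0)}=\bar F^\bullet(\widehat{\mathrm{Sym}}{}^n\mathcal V)_{\mathbb Q}\to0 .$$
2. *Apply $\bar F^\bullet_{\mathbb Q}$ to the original sequence (1). The homology at each term is the kernel of $\pi_1=[\mathbf k^n]$ on that term. The same holds for $\Delta_1$.*

Let $\boldsymbol\mu=(\mu^1,\dots,\mu^t)$ be a tuple of partitions. Write $g(\boldsymbol\mu)$ for the gcd of all its parts, and $c(\boldsymbol\mu)$ for the number of pairs $(a,i)$ such that $a$ occurs in $\mu^i$.

**Theorem C.** *Let $\operatorname{char}\mathbf k=0$ and $F=K_0$. Let $\mathcal V$ be the category of finite-dimensional supermodules over a finite-dimensional superalgebra having $t\ge1$ simple supermodules up to parity.*

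1. *The total integral homology is*
$$H(\mathcal K,D)\cong H(\mathcal K,\Delta)\cong\bigoplus_{|\boldsymbol\mu|=n}\big(\mathbb Z/g(\boldsymbol\mu)\big)^{2^{c(\boldsymbol\mu)-1}},$$
*summed over $t$-tuples of partitions. Its exponent is exactly $n$.*
2. *The total dimension of the homology of $K^\bullet_{\mathbb C}$ of (1) is the coefficient of $x^n$ in*
$$\prod_{a\ge2}\Big(\frac{1+x^a}{1-x^a}\Big)^t.$$
*So (1) fails to be exact for every such $\mathcal V$ and every $n\geq2$.*
3. *For $\mathcal V=\mathrm{SVect}$, the complex $(\mathcal K,\Delta)$ is the weight-$n$ part of the integral de Rham complex of the ring of symmetric functions, and $D$ is contraction with the Euler vector field.*
4. *For $\mathcal V=\mathrm{SVect}$, let $D',\Delta'$ be any odd $R(S_n)$-linear endomorphisms of $\mathcal K$ with $D'\Delta'+\Delta'D'=m\in\mathbb Z$. Then $n$ divides $m$.*

## 2. Equivariant Clifford bimodules

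Algebras and bimodules are finite-dimensional and $\mathbb Z/2$-graded, with the Koszul sign rule. Quadratic spaces are nondegenerate, and $C(V)$ is generated by the odd elements $v\in V$ with $v^2=(v,v)$. We use the following standard facts.

- $C(V\oplus W)=C(V)\otimes C(W)$, and $C_2\cong\operatorname{End}(\mathbf k^{1|1})$.
- $C(V)$ is separable and graded central simple, so $C(V)\otimes C(V)^{op}\cong\operatorname{End}_{\mathbf k}(C(V))$.
- The map $v\mapsto\sqrt{-1}\,v$ identifies $C(V)$ with $C(V)^{op}$. We may therefore use left modules throughout.

### 2.1. The category $\mathfrak K_G$

Let $G$ be a finite group. A *$G$-algebra* is a finite product of Clifford algebras with an action of $G$ by even automorphisms. A *bimodule from $X$ to $Y$* is a $G$-equivariant $(Y,X)$-bimodule. With even maps, these form an abelian category of finite length. It is semisimple if $|G|\ne0$ in $\mathbf k$.

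An *odd endomorphism* of $P$ is a morphism $P\to\Pi P$. Equivalently, it is an odd $G$-linear map $u$ with $u(ymx)=(-1)^{|y|}y\,u(m)\,x$.

Let $\mathfrak K_G(X,Y)$ be the Grothendieck group of this category modulo its $\Pi$-invariant elements. It is free abelian, with one basis element for each pair $\{S,\Pi S\}$ of nonisomorphic simple bimodules. We have $[\Pi P]=-[P]$, and $[P]=0$ whenever $P\cong\Pi P$.

The relative tensor product is biexact and commutes with $\Pi$, so it makes $\mathfrak K_G$ a category. This category is linear over $\mathfrak K_G(\mathbf k,\mathbf k)=R(G)$.

For $H\le G$ we have induction $\mathfrak K_H(X,Y)\to\mathfrak K_G(X,Y)$, with the usual projection formulas. Suppose $P=\bigoplus_{s\in\Sigma}P_s$, where $G$ permutes the summands through a $G$-set $\Sigma$. Then $[P]$ is the sum, over orbits, of the classes induced from the $[P_s]$. **We may therefore compute $[P]$ summand by summand, working equivariantly for the stabilizer of each index.**

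### 2.2. Action on categories

Let $\mathcal C$ be an additive superlinear category with a superlinear $G$-action. Assume that it is abelian, or that it is 2-periodic dg and $|G|\ne0$ in $\mathbf k$. Let $\mathcal C^G_X$ be the category of $G$-equivariant $X$-modules in $\mathcal C$.

In the dg case all structure maps are closed, and we first adjoin to $\mathcal C$ the images of closed even idempotents. This changes $\mathcal C_X^G$ only by a Morita equivalence, since each object $M$ is a summand of $X\otimes\bigoplus_g gM$.

**Lemma 2.1.** *The assignment $X\mapsto\bar F(\mathcal C_X^G)$ is an additive functor on $\mathfrak K_G$.*

*Proof.* Let $P$ be a bimodule from $X$ to $Y$. As $X$ is separable, the coequalizer $P\otimes_XM$ exists in $\mathcal C$ and is a natural direct summand of $P\otimes M$. It inherits a $Y$-action and an equivariant structure. We obtain an exact (resp. dg) superlinear functor $\mathcal C^G_X\to\mathcal C^G_Y$, and hence a map on $\bar F$. This construction respects composition and direct sums.

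In the dg case, short exact sequences of bimodules split. In the abelian case they split as sequences of right $X$-modules, so they give short exact sequences of functors. In both cases the map on $\bar F$ depends only on the class of $P$ in the Grothendieck group.

The $\Pi$-invariant classes are generated by the bimodules $S\oplus\Pi S$ and the simple bimodules $S\cong\Pi S$. Each of these has an odd involution, by Schur's lemma in the second case. The corresponding functor factors through the forgetful functor from $(\mathcal C_Y^G)_{C_1}$, so it vanishes on $\bar F$. ∎

### 2.3. Four rules

Let $f:V\to V'$ be an equivariant isometric embedding of orthogonal representations of a finite group $H$. The algebra $C(V')$ is a bimodule in two directions:
$$f^*:C(V')\to C(V)\quad(\text{restriction}),\qquad f_!:C(V)\to C(V')\quad(\text{induction}).$$
We have $(gf)^*=f^*g^*$ and $(gf)_!=g_!f_!$. As functors, $f_!$ is left adjoint to $f^*$. Put
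$$\operatorname{eu}(W)=\sum_i(-1)^i[\Lambda^iW]\in R(H).$$

The following rules are algebraic forms of familiar properties of Gysin maps. For the link between Clifford modules and equivariant $K$-theory, see [ABS, Ka].

**Lemma 2.2.** *Let $W=f(V)^\perp$. The following hold in $\mathfrak K_H$.*

- **(a)** *$f^*f_!=\operatorname{eu}(W)\cdot\mathrm{id}$ and $f_!f^*=\operatorname{eu}(W)\cdot\mathrm{id}$.*
- **(b)** *If $W^H\ne0$, then $f^*=0$, $f_!=0$ and $\operatorname{eu}(W)=0$.*
- **(c)** *If $\rho$ is the reflection in an $H$-fixed nonisotropic vector, then $\rho^*=\rho_!=-\mathrm{id}$.*
- **(d)** *For the inclusions $Z\xrightarrow{f_i}Z\oplus W_i\xrightarrow{g_i}Z\oplus W_1\oplus W_2$ of orthogonal sums, $g_1^*\,g_{2!}=f_{1!}\,f_2^*$.*

*Proof.* (a) Factoring off the identity bimodule of $C(V)$, we may assume $V=0$. Then $f^*f_!$ is the superrepresentation $C(W)$. Its degree filtration shows that its class is $\operatorname{eu}(W)$.

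The composite $f_!f^*$ is the free bimodule $C(W)\otimes C(W)$. It is equivariantly isomorphic to $\operatorname{End}_{\mathbf k}(C(W))=C(W)\otimes C(W)^*$, with both algebra actions on the first factor. Since $W\cong W^*$, the class of $C(W)^*$ is also $\operatorname{eu}(W)$.

(b) Choose $0\neq w\in W^H$. Define an odd endomorphism $u$ by $u(x)=wx$ on $P=f^*$, and by $u(x)=(-1)^{|x|}xw$ on $P=f_!$. Then $u^2=\pm(w,w)$.

If $(w,w)\ne0$, then $P\cong\Pi P$. Otherwise choose $w'\in W$ with $ww'+w'w=1$. This identity shows that $\ker u=\operatorname{im}u$, so $P$ is an extension of $\Pi\ker u$ by $\ker u$. In both cases $[P]=0$. The assertion about $\operatorname{eu}(W)$ follows from (a) with $V=0$.

(c) If $\rho$ is the reflection in $v$, then $\rho(y)=(-1)^{|y|}vyv^{-1}$ on $C(V)$. Hence $x\mapsto(-1)^{|x|}xv$ is an odd isomorphism from $\rho_!$ to the identity bimodule. Also $\rho^*\cong(\rho^{-1})_!=\rho_!$.

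(d) Multiplication
$$C(Z\oplus W_1)\otimes_{C(Z)}C(Z\oplus W_2)\to C(Z\oplus W_1\oplus W_2)$$
is an equivariant isomorphism of bimodules. ∎

## 3. The operators and their relations

Let $G\le S_n$. For $I\subseteq[n]$ and $j\ge0$, let $V_I^j$ have orthonormal basis $e_i$ $(i\in I)$, $\xi_1,\dots,\xi_j$. Put
$$X^j=\prod_{I\subseteq[n]}C(V_I^j).$$
The group permutes the factors and the $e_i$, and it fixes the $\xi$'s.

Call a subset $A\subseteq[n]$ admissible if $|A|$ is admissible. Fix a square root of each admissible integer, with $\sqrt1=1$. For admissible $A$ set
$$e_A=|A|^{-1/2}\sum_{i\in A}e_i,\qquad W_A=e_A^\perp\subset V_A^0 .$$
We will repeatedly use the following observation:
$$\text{if $H\le S_n$ stabilizes $A$ and is not transitive on $A$, then }W_A^H\ne0.\tag{2}$$
Indeed, $(V_A^0)^H$ then has dimension at least two, and $W_A$ is a hyperplane.

For admissible $A$ disjoint from $I$, define an isometric embedding
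$$f_{I,A}^j:V_I^{j+1}\to V^j_{I\cup A},\qquad f^j_{I,A}\big|_{V_I^j}=\mathrm{id},\qquad \xi_{j+1}\mapsto e_A.$$
Its image has orthogonal complement $W_A$.

For a $G$-stable family $\mathcal A$ of admissible subsets, define bimodules
$$D_{\mathcal A}=\bigoplus_{I,A}(f^j_{I,A})^*:X^j\to X^{j+1},\qquad \Delta_{\mathcal A}=\bigoplus_{I,A}(f^j_{I,A})_!:X^{j+1}\to X^j,$$
where $A\in\mathcal A$ and $I\cap A=\emptyset$. Concretely, an $X^j$-module is a collection $(M_I)$, and
$$(D_{\mathcal A}M)_I=\bigoplus_A M_{I\cup A},$$
with the new generator $\xi_{j+1}$ acting on $M_{I\cup A}$ as $e_A$. The functor $\Delta_{\mathcal A}$ is left adjoint to $D_{\mathcal A}$.

Let $\pi_{\mathcal A}\in R(G)$ be the class of the superrepresentation $\bigoplus_{A\in\mathcal A}\Lambda^\bullet W_A$.

**Lemma 3.1.** *If the order of $\sigma\in G$ is nonzero in $\mathbf k$, then $\pi_{\mathcal A}(\sigma)$ is the sum of the sizes of the $\sigma$-orbits belonging to $\mathcal A$.*

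*Proof.* Only sets $A$ with $\sigma A=A$ contribute. If $\sigma|_A$ has cycle lengths $l_1,\dots,l_m$, the contribution is the value at $z=1$ of
$$\frac{\prod_i(1-z^{l_i})}{1-z}.$$
This is $|A|$ if $m=1$, and zero otherwise. ∎

**Proposition 3.2.** *For $G$-stable families $\mathcal A,\mathcal B$ of admissible subsets, the following hold in $\mathfrak K_G$:*
$$D_{\mathcal A}D_{\mathcal B}=-D_{\mathcal B}D_{\mathcal A},\qquad \Delta_{\mathcal A}\Delta_{\mathcal B}=-\Delta_{\mathcal B}\Delta_{\mathcal A},\qquad D_{\mathcal A}^2=\Delta_{\mathcal A}^2=0,$$
$$D_{\mathcal A}\Delta_{\mathcal B}+\Delta_{\mathcal B}D_{\mathcal A}=\pi_{\mathcal A\cap\mathcal B}\cdot\mathrm{id}_{X^{j+1}}.$$

*Proof.* Let $\rho$ be the reflection exchanging $\xi_{j+1}$ and $\xi_{j+2}$. Throughout, $A\in\mathcal A$ and $B\in\mathcal B$.

The bimodule $D_{\mathcal A}D_{\mathcal B}:X^j\to X^{j+2}$ is the sum of the $g_{A,B}^*$ over pairwise disjoint triples $(I,A,B)$, where
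$$g_{A,B}:V_I^{j+2}\to V^j_{I\cup A\cup B},\qquad \xi_{j+2}\mapsto e_A,\quad \xi_{j+1}\mapsto e_B.$$
Since $g_{B,A}=g_{A,B}\,\rho$, rule (c) gives the first relation. The same argument with $(g_{A,B})_!$ gives the second. The squares vanish because the groups $\mathfrak K_G(X,Y)$ are torsion-free.

For the mixed relation, write
$$\Delta_{\mathcal B}D_{\mathcal A}=\bigoplus_{\substack{(I,A,B)\\ I\cap(A\cup B)=\emptyset}}(f^{j+1}_{I,B})_!\,(f^{j+1}_{I,A})^*,\qquad
D_{\mathcal A}\Delta_{\mathcal B}=\bigoplus_{\substack{(L,A,B)\\ A\cup B\subseteq L}}(f^j_{L\setminus A,A})^*\,(f^j_{L\setminus B,B})_!.$$
We compute each summand equivariantly for the stabilizer $H$ of its indexing triple. There are three cases.

*Case 1: $A\cap B\ne\emptyset$ and $A\ne B$.* The $H$-stable set $A\cap B$ is a nonempty proper subset of $A$ or of $B$. By (2) and rule (b), one of the two factors vanishes. So these summands contribute zero to both sums.

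*Case 2: $A\cap B=\emptyset$.* Match $(I,A,B)$ with $(L,A,B)$, where $L=I\cup A\cup B$. This is a $G$-equivariant bijection. Put
$$f_1=f^{j+1}_{I,B}\,\rho,\qquad f_2=f^{j+1}_{I,A},\qquad g_1=f^j_{I\cup B,A},\qquad g_2=f^j_{I\cup A,B}.$$
Then $g_1f_1=g_2f_2=g_{A,B}$. If $Z$ is the image of this map, then $V_L^j=Z\oplus W_B\oplus W_A$. The images of $g_1$ and $g_2$ are $Z\oplus W_B$ and $Z\oplus W_A$. Rules (d) and (c) therefore give
$$g_1^*g_{2!}=f_{1!}f_2^*=-(f^{j+1}_{I,B})_!\,(f^{j+1}_{I,A})^*.$$
The matched summands cancel.

*Case 3: $A=B\in\mathcal A\cap\mathcal B$.* By rule (a), each summand is $\operatorname{eu}(W_A)$ times the identity of a factor $C(V_S^{j+1})$. The first sum supplies each pair $(S,A)$ with $A\subseteq S$ exactly once. The second supplies each pair with $A\cap S=\emptyset$ exactly once.

On the other hand, $\pi_{\mathcal A\cap\mathcal B}\cdot\mathrm{id}$ is the sum of the same terms over all pairs $(S,A)$. In each remaining pair, $A$ meets both $S$ and its complement. For the stabilizer of such a pair, $\operatorname{eu}(W_A)=0$ by (2) and rule (b). This proves the relation. ∎

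**Periodicity.** Write $X^{j+2}=C_2\otimes X^j$, where $C_2$ is generated by $\xi_1,\xi_2$ and the other $\xi$'s are renumbered. Our bimodules at level $j+2$ are then the external products of those at level $j$ with the identity of $C_2$. They therefore commute with the Morita equivalence between $C_2$ and $\mathbf k$.

By Lemma 2.1, $D_{\mathcal A}$ and $\Delta_{\mathcal A}$ act as odd $R(G)$-linear operators on
$$\bar F(\mathcal C^G_{X^0})\oplus\bar F(\mathcal C^G_{X^1}),\tag{3}$$
and they satisfy Proposition 3.2 there.

## 4. Proof of Theorem A

Take $G=S_n$ and $\mathcal C=\mathcal V^{\widehat\boxtimes_sn}$. Let $D_a,\Delta_a$ be the bimodules attached to the family of all $a$-element subsets. By Lemma 3.1, the class attached to this family is $\pi_a$.

### 4.1. Identification of the terms

We identify (3) with $\mathcal K$. The tool is the Sergeev–Yamaguchi isomorphism [Kl, §13.2], whose proof we recall in the form needed.

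Let $X_p^j$ be the product of the factors of $X^j$ with $|I|=p$. Taking the component at $I=[p]$ gives an equivalence
$$\mathcal C^{S_n}_{X^j_p}\simeq\mathcal C^{S_p\times S_q}_{C(V^j_{[p]})}.$$

Fix $M\in\mathcal C$. Regard structure maps as elements of the superalgebra $\bigoplus_\sigma\operatorname{Hom}_\bullet(\sigma M,M)$, whose product is composition twisted by the group action. Let $\sigma_i$ denote the structure map of the transposition $(i,i+1)$.

By [GK, (3.6.1), (4.1.1)], an object of $\mathcal L_{p,q}$ has an ordinary $S_q$-equivariant structure and odd structure maps $s_1,\dots,s_{p-1}$ commuting with it. They satisfy
$$s_i^2=-1,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_l=-s_ls_i\quad(|i-l|\ge2).\tag{4}$$
A Clifford action on this object consists of odd generators that anticommute with the $s_i$ and commute with $S_q$.

Given an object of $\mathcal C^{S_p\times S_q}_{C(V^j_{[p]})}$, put
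$$v_i=(e_i-e_{i+1})/\sqrt2,\qquad s_i=v_i\sigma_i\qquad(1\le i<p).$$
For $v\in V^j_{[p]}$ we have $v_ivv_i^{-1}=-\sigma_i(v)$, so $s_i$ anticommutes with $v$. Also $s_i^2=-v_i^2=-1$, and distant $s_i$ anticommute. Both sides of the braid relation equal $(v_i+v_{i+1})\sigma_i\sigma_{i+1}\sigma_i$. Thus (4) holds.

Conversely, given the $s_i$ and the Clifford action, put $\sigma_i=v_is_i$. Conjugation by $\sigma_i$ acts on $V^j_{[p]}$ as the transposition. The Coxeter relations follow from (4) and from $v_iv_{i+1}v_i=v_{i+1}v_iv_{i+1}$.

These constructions are mutually inverse and preserve morphisms. Ordering the Clifford generators as $e_1,\dots,e_p,\xi_j,\dots,\xi_1$, we obtain
$$\mathcal C^{S_n}_{X^j_p}\simeq(\mathcal L_{p,q})_{C_{p+j}}.$$
This identifies (3) with $\mathcal K$. It also shows that $D_a$ and $\Delta_a$ have the stated degrees.

### 4.2. The case $a=1$

We have $(D_1M)_{[p-1]}=\bigoplus_{i\ge p}M_{[p-1]\cup\{i\}}$. This is induced from $M_{[p]}$ along $S_{p-1}\times S_q\subset S_{p-1}\times S_{q+1}$, with $e_p$ renamed $\xi_{j+1}$.

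So $D_1$ forgets $s_{p-1}$, applies partial symmetrization, and preserves the ordered Clifford generators. This is the functor of [GK, (4.3)]. Their other functor is its left adjoint, because partial symmetrization is both left and right adjoint to forgetting. It therefore agrees with our $\Delta_1$.

### 4.3. Conclusion

Part 1 is now Proposition 3.2.

If the order of $\sigma$ is nonzero in $\mathbf k$, then all its cycle lengths are admissible, so $\sum_a\pi_a(\sigma)=n$. Brauer characters determine elements of $R(S_n)$. Hence $\sum_a\pi_a=n$, which proves part 2.

For part 3, the bimodule categories are semisimple. A bimodule of class zero is then a direct sum of bimodules $S\oplus\Pi S$ and simple bimodules $S\cong\Pi S$. It therefore has an odd involution. This applies to $D^2$ and $\Delta^2$.

The identity bimodule of $X^{j+1}$ is the direct sum of those of the $X_p^{j+1}$. Each of these is simple, because $S_n$ is transitive on the graded simple factors of $X_p^{j+1}$. None is isomorphic to its parity shift, because a Clifford algebra has no nonzero odd supercentral element. For different $p$ they are supported on different factors.

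Since $D\Delta\oplus\Delta D$ has class $n\cdot\mathrm{id}$, it contains each of these simple bimodules at least $n$ times. A complement $N$ to $\mathrm{Id}^{\oplus n}$ has class zero, and so has an odd involution. ∎

The proof used only the $S_n$-action on $\mathcal C$. It applies equally to categories that are not tensor powers.

## 5. Proof of Theorem B

The ring $R(S_p\times S_q)$ acts on $X_p^j$ in $\mathfrak K_{S_n}$ by
$$z_\chi=\operatorname{Ind}_{S_p\times S_q}^{S_n}\big(\chi\cdot\mathrm{id}_{C(V^j_{[p]})}\big).$$
After tensoring with $\mathbb Q$, this ring becomes the ring of $\mathbb Q$-valued functions on pairs $(\lambda,\mu)$ of partitions of $p$ and $q$ with admissible parts. Its primitive idempotents give a decomposition
$$\mathcal K_{\mathbb Q}=\bigoplus_{|\lambda|+|\mu|=n}\mathcal K_{\lambda|\mu}.$$

**Claim.** *The operator $D_a$ moves one part $a$ from $\lambda$ to $\mu$, and it vanishes on $\mathcal K_{\lambda|\mu}$ if $\lambda$ has no such part. The same holds for $\Delta_a$ with $\lambda$ and $\mu$ exchanged.*

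Let $H=S_{p-a}\times S_a\times S_q$, and let $f=f^j_{I,A}$ with $I=[p-a]$ and $A=[p]\setminus I$. The component of $D_a$ starting at $X_p^j$ is $\operatorname{Ind}_H^{S_n}f^*$, and
$$z_{\chi'}D_az_\chi=\operatorname{Ind}_H^{S_n}\big(\chi'|_H\cdot\chi|_H\cdot f^*\big).$$

Consider an element of $R(H)_{\mathbb Q}$ that vanishes on all classes whose middle component is an $a$-cycle. It is a linear combination of elements induced from the subgroups $S_{p-a}\times S_b\times S_{a-b}\times S_q$ with $0<b<a$. The restriction of $f^*$ to each of these subgroups is zero, by (2) and rule (b). By the projection formula, such an element annihilates $f^*$.

Now let $\chi,\chi'$ be the characteristic functions of $(\lambda,\mu)$ and $(\lambda',\mu')$. It follows that $z_{\chi'}D_az_\chi=0$ unless $\lambda=\lambda'\cup(a)$ and $\mu'=\mu\cup(a)$. The argument for $\Delta_a$ is identical, with $f_!$ in place of $f^*$. This proves the claim.

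Let $\mathcal K_{(m)}$ be the sum of the $\mathcal K_{\lambda|\mu}$ for which $\lambda$ has $m$ parts. Part 1 follows from the claim and Theorem A.

For part 2, note that $\pi_1$ acts on $\mathcal K_{\lambda|\mu}$ by the number of parts equal to $1$ in $\lambda\cup\mu$. On each nonzero eigenspace of $\pi_1$, the relation $D_1\Delta_1+\Delta_1D_1=\pi_1$ makes both complexes contractible. On $\ker\pi_1$, both differentials vanish by the claim. ∎

## 6. Proof of Theorem C

### 6.1. The de Rham model

Let $\mathbf S=\mathbb Z[h_1,h_2,\dots]$ be the ring of symmetric functions, with $h_a$ of weight $a$. Let $\mathsf p_a$ be the power sums. We use three standard facts [M, Chapter I].

- The Schur functions $s_\mu$ form an orthonormal $\mathbb Z$-basis.
- The adjoint of multiplication by $\mathsf p_a$ is $\mathsf p_a^\perp=a\,\partial/\partial\mathsf p_a$.
- The Frobenius characteristic is an isometry $R(S_n)\cong\mathbf S_n$. It sends the characteristic function of a class $\mu$ to a multiple of $\mathsf p_\mu$.

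Consequently, multiplication by $\pi_a$ corresponds to $\mathsf p_a\mathsf p_a^\perp$.

Let $\Omega=\mathbf S\otimes\Lambda(dh_1,dh_2,\dots)$ be the de Rham complex of $\mathbf S$; compare [DLM]. Put $\theta_a=d\mathsf p_a/a$. From
$$\sum_{a\ge1}\theta_az^a=d\log\Big(1+\sum_{a\ge1} h_az^a\Big)$$
we see that $\theta_a\in dh_a+\sum_{b<a}\mathbf S\,dh_b$. Hence $\Omega=\mathbf S\otimes\Lambda(\theta_1,\theta_2,\dots)$ over $\mathbb Z$.

The de Rham differential and the Euler contraction are
$$d=\sum_a\theta_a\mathsf p_a^\perp,\qquad \iota=\sum_a\mathsf p_a\frac{\partial}{\partial\theta_a},\qquad\text{so that }\ \iota(dh_a)=a\,h_a .$$

In $\Omega^{\otimes t}$, index the variables by $\alpha=(a,i)$, where $i\in[t]$ labels the tensor factor. Put
$$d_\alpha=\theta_\alpha\mathsf p_\alpha^\perp,\qquad \iota_\alpha=\mathsf p_\alpha\,\partial/\partial\theta_\alpha.$$
Order the indices. For a finite set $T$ of indices, a subscript $T$ denotes the ordered product over $T$. Declare the elements $\theta_T\,(s_{\mu^1}\otimes\dots\otimes s_{\mu^t})$ orthonormal.

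Let $\mathbf S_{\mathbf n}\subset\Omega_{\mathbf n}$ be the parts of $\mathbf S^{\otimes t}\subset\Omega^{\otimes t}$ of multiweight $\mathbf n=(n_1,\dots,n_t)$.

**Lemma 6.1.** *Over $\mathbb Z$ we have $\Omega_{\mathbf n}=\bigoplus_Td_T\mathbf S_{\mathbf n}$.*

*Proof.* For $f\in\mathbf S_{\mathbf n}$ we have $d_Tf=\theta_T\,\mathsf p_T^\perp f$. Modulo any prime, $\mathbf S^{\otimes t}$ is a domain. Each $\mathsf p_\alpha$ remains nonzero in it, since a power sum is a monomial symmetric function. Thus multiplication by $\mathsf p_T$ is injective modulo every prime. Its transpose $\mathsf p_T^\perp$ is therefore surjective over $\mathbb Z$ in each multiweight. ∎

### 6.2. Reduction to Clifford algebras

Let $\mathcal V$ be the category of supermodules over $\Gamma$. By [GK, (1.6.7)], $\mathcal C^{S_n}_{X^j}$ is the category of supermodules over $(X^j\otimes\Gamma^{\otimes n})\rtimes S_n$.

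The radical of $\Gamma$ generates a nilpotent ideal in this algebra. Inflation from the quotient is bijective on simple modules and commutes with our functors. So we may assume that $\Gamma$ is semisimple. The $n$th tensor power of a Morita equivalence is $S_n$-equivariant, so we may further assume that
$$\Gamma=\mathbf k^{\,r}\times C_1^{\,t-r}.$$

The factors of $\Gamma^{\otimes n}$ are indexed by maps $[n]\to[t]$. Their orbits are indexed by tuples $\mathbf n$ with sum $n$. For each $\mathbf n$, choose a decomposition $[n]=N_1\sqcup\dots\sqcup N_t$ with $|N_i|=n_i$, and put
$$G=\prod_i S_{n_i},\qquad Q=\bigcup_{i>r}N_i.$$
Then $\mathcal K=\bigoplus_{\mathbf n}L_{\mathbf n}$, where $L_{\mathbf n}$ is the group (3) for this $G$ acting on the category of $C(V_Q^0)$-supermodules.

For $\alpha=(a,i)$, let $D_\alpha,\Delta_\alpha,\pi_\alpha$ correspond to the family of $a$-element subsets of $N_i$. Subsets meeting two blocks contribute zero, by (2) and rule (b). Hence on $L_{\mathbf n}$,
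$$D_a=\sum_iD_{(a,i)},\qquad\Delta_a=\sum_i\Delta_{(a,i)}.$$
Set $(b_\alpha,b_\alpha^*)=(\Delta_\alpha,D_\alpha)$ if $i\le r$, and $(b_\alpha,b_\alpha^*)=(D_\alpha,\Delta_\alpha)$ if $i>r$.

**Proposition 6.2.** *There is a parity-preserving isomorphism $\Omega_{\mathbf n}\to L_{\mathbf n}$ that carries $d_\alpha$ to $b_\alpha$ and $\iota_\alpha$ to $b_\alpha^*$.*

*Proof.* **The form.** All module categories involved are semisimple. The form
$$\langle M,M'\rangle=\dim\operatorname{Hom}(M,M')-\dim\operatorname{Hom}(M,\Pi M')$$
descends to $L_{\mathbf n}$, whose two parities we declare orthogonal. The simple modules $S\not\cong\Pi S$, one from each pair, form an orthonormal basis. By adjunction, $b_\alpha$ and $b_\alpha^*$ are adjoint for this form.

**The rank.** For a semisimple superalgebra, the rank of $\bar F^0\oplus\bar F^1$ is the number of graded simple factors. Indeed, each factor is Morita equivalent to $\mathbf k$ or $C_1$, and tensoring with $C_1$ exchanges these two types. This number is multiplicative under tensor products.

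An orbit of subsets $I$ is given by the numbers $p_i=|I\cap N_i|$ and $q_i=n_i-p_i$. It contributes the tensor product of the algebras
$$(C_{p_i}\rtimes S_{p_i})\otimes\mathbf kS_{q_i}\quad(i\le r),\qquad \big((C_{p_i}\otimes C_{p_i})\rtimes S_{p_i}\big)\otimes(C_{q_i}\rtimes S_{q_i})\quad(i>r).$$
Since $C_p\otimes C_p\cong\operatorname{End}(C_p)$ equivariantly, the algebra $(C_p\otimes C_p)\rtimes S_p$ is Morita equivalent to $\mathbf kS_p$. By §4.1, $C_p\rtimes S_p$ is the tensor product of $C_p$ with the twisted group algebra defined by (4). By Schur's theorem, the graded simple factors of the latter are indexed by the strict partitions of $p$ [S; Kl, Chapter 22].

So the rank of $L_{\mathbf n}$ counts tuples of pairs (strict partition, partition) of total sizes $n_1,\dots,n_t$. This is also the rank of $\Omega_{\mathbf n}$.

**The vacuum.** The factor $I=Q$, $j=0$ has algebra $C(V_Q^0)\otimes C(V_Q^0)\cong\operatorname{End}(C(V_Q^0))$. It gives an isometric $R(G)$-linear embedding of $R(G)=\mathbf S_{\mathbf n}$ into $L_{\mathbf n}$. Every $b_\alpha^*$ kills its image: nothing can be removed from $Q$ inside $N_i$ for $i\le r$, and nothing can be added to $Q$ inside $N_i$ for $i>r$.

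**The isometry.** Let $f,g\in R(G)$. By Proposition 3.2,
$$b_\alpha b_Tf=\begin{cases}\pm\, b_{T\cup\alpha}f,&\alpha\notin T,\\0,&\alpha\in T,\end{cases}\qquad
b_\alpha^*b_Tf=\begin{cases}\pm\, b_{T\setminus\alpha}(\pi_\alpha f),&\alpha\in T,\\0,&\alpha\notin T.\end{cases}\tag{5}$$
The sign is $(-1)^{\#\{\beta\in T:\,\beta<\alpha\}}$. By adjointness,
$$\langle b_Tf,b_{T'}g\rangle=\delta_{TT'}\langle f,\pi_Tg\rangle.\tag{6}$$
The same formulas hold for $d_\alpha,\iota_\alpha$ in $\Omega_{\mathbf n}$, since $\pi_\alpha$ corresponds to $\mathsf p_\alpha\mathsf p_\alpha^\perp$.

Both forms are positive definite. By (6) and Lemma 6.1, the rule $d_Tf\mapsto b_Tf$ therefore gives a well-defined isometric embedding $\Omega_{\mathbf n}\to L_{\mathbf n}$. By (5), it intertwines the operators. Both lattices are unimodular of the same rank, so the embedding is onto. ∎

For $t=r=1$, this is part 3 of Theorem C.

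### 6.3. The homology

By Proposition 6.2, $(\mathcal K,D)$ is the weight-$n$ part of $(\Omega,\iota)^{\otimes r}\otimes(\Omega,d)^{\otimes(t-r)}$.

Grade this complex by the total degree $m_\alpha$ in each pair of variables $h_\alpha,dh_\alpha$. A multidegree is the same as a tuple $\boldsymbol\mu$ in which $\mu^i$ has $m_{(a,i)}$ parts equal to $a$. The corresponding summand is a tensor product of $c(\boldsymbol\mu)$ two-term complexes of the forms
$$h_a^{m-1}dh_a\ \overset{\iota}{\longmapsto}\ a\,h_a^m,\qquad\qquad h_a^m\ \overset{d}{\longmapsto}\ m\,h_a^{m-1}dh_a .$$

Up to a parity shift, this is the Koszul complex over $\mathbb Z$ of $c=c(\boldsymbol\mu)$ positive integers. A change of basis replaces these integers by $(u,0,\dots,0)$, where $u$ is their gcd. So the total homology of the summand is $(\mathbb Z/u)^{2^{c-1}}$.

The integers in question are the part sizes of $\mu^i$ for $i\le r$, and the multiplicities of the parts of $\mu^i$ for $i>r$. The distinct parts of a transposed partition are the successive partial sums of the original multiplicities. Thus transposition preserves the number of distinct parts and turns the gcd of the multiplicities into the gcd of the parts.

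Transposing $\mu^i$ for $i>r$ gives the formula of part 1 for $D$. For $\Delta$, transpose $\mu^i$ for $i\le r$ instead. A tuple with a single part $n$ contributes $\mathbb Z/n$, so the exponent is exactly $n$.

For part 2, write
$$\Omega^{\otimes t}_{\mathbb C}=\bigotimes_\alpha\mathbb C[\mathsf p_\alpha]\otimes\Lambda(\theta_\alpha).$$
The operator $D_1$ acts only on the factors with $a=1$, and each of these has homology $\mathbb C$ in weight zero. Every other factor contributes $(1+x^a)/(1-x^a)$. For $n\ge2$ the coefficient of $x^n$ in the product is at least $2t$.

### 6.4. Optimality

Let $t=r=1$ and $R=R(S_n)$. Then $\mathcal K=\bigoplus_TR\cdot b_T1$ as an $R$-module, and the summand $T=\emptyset$ is $R$ itself. Let $\gamma$ be an $n$-cycle. Let $\varepsilon:\mathcal K\to\mathbb Z$ be the projection to $R$ followed by evaluation at $\gamma$.

We claim that $\varepsilon(ux)\in n\mathbb Z$ for every $R$-linear endomorphism $u$ of $\mathcal K$ and every odd $x\in\mathcal K$.

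By $R$-linearity it suffices to take $x=b_T1$ with $T\neq\emptyset$. Let $\chi\in R$ be the projection of $ux$. By (6), every element of $R$ that vanishes on the support of $\pi_T$ kills $x$, and hence kills $\chi$. So $\chi$ is supported inside the support of $\pi_T$. There are two cases.

- If $T\ne\{n\}$, then $\pi_T(\gamma)=0$, so $\chi(\gamma)=0$.
- If $T=\{n\}$, then $\chi$ is supported on the $n$-cycles, so $\chi(\gamma)/n=\langle\chi,1\rangle\in\mathbb Z$.

This proves the claim. Since $\Delta'1$ and $D'1$ are odd,
$$m=\varepsilon(D'\Delta'1)+\varepsilon(\Delta'D'1)\in n\mathbb Z .$$
This proves part 4 and completes the proof of Theorem C. ∎

Every operator defined by equivariant bimodules is $R(S_n)$-linear. So no other choice of such bimodules can replace $n$ in Theorem A by a smaller positive integer.
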